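# A short proof of the Arcara–Lee theorem on tautological equations in genus two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arcara and Lee verified Lee's invariance conjectures in codimension two on $\overline M_{2,n}$, $n=1,2,3$, and derived from them the equations of Mumford, Getzler and Belorousski–Pandharipande. We give a short proof, in both Chow and cohomology, that includes every coefficient. One Chern class identity shows that the three equations exist. Invariance then determines them by calculations with divisors.

## 1. Introduction

We work over $\mathbb C$, with rational coefficients. A stable graph decorated with $\psi$- and $\kappa$-classes stands for the push-forward of its decoration under the gluing map. We do not divide by automorphisms.

Lee [L] defined operators $\mathfrak r_l$, $l\ge1$, on such graphs; they are recalled in §3. For linear combinations $E$ of codimension $k<3g-3+n$ on $\overline M_{g,n}$, he conjectured:

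1. If $E=0$ is a tautological equation, then all the classes $\mathfrak r_l(E)$ vanish.
2. If all $\mathfrak r_l(E)$ vanish, then $E=0$.
3. Solving the conditions $\mathfrak r_l(E)=0$ produces all tautological equations inductively.

The induction works modulo *induced equations*. Here these are divisor relations inserted at a vertex of a decorated graph, and pull-backs of equations with fewer markings.

**Theorem.** *Let $n\in\{1,2,3\}$, and let $E$ be any linear combination of decorated graphs of codimension two on $\overline M_{2,n}$. The following are equivalent.*

- (a) *$E=0$ in $\mathrm{CH}^2(\overline M_{2,n})$.*
- (b) *$\mathfrak r_l(E)=0$ in Chow for all $l$.*
- (c) *$\mathfrak r_1(E)=0$ in cohomology.*
- (d) *Modulo induced equations, $E$ is a multiple of the expression $E_n$ given in §2.2.*

The equations $E_1=0$, $E_2=0$, $E_3=0$ are those of Mumford–Getzler, Getzler and Belorousski–Pandharipande. Thus all three conjectures hold for $(g,n,k)=(2,1,2),(2,2,2),(2,3,2)$, and invariance yields the three equations. This is the main theorem of Arcara and Lee [AL]. The cohomological version follows as well, because vanishing of $E$ in cohomology lies between (a) and (c).

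### Previous work

The equations were first found by separate methods [M, Ge, BP]. Getzler used mixed Hodge theory and computer intersection numbers, and Belorousski and Pandharipande used admissible covers.

Arcara and Lee expand $\mathfrak r_1(E)$ and solve systems of 7, 38 and 26 linear equations, using Getzler's genus-one relation along the way. They then check $\mathfrak r_2,\mathfrak r_3,\mathfrak r_4$ separately, and invoke Getzler's Betti numbers for completeness. For $n=3$ they treat symmetrized expressions.

Faber, Shadrin and Zvonkine [FSZ] interpreted Lee's operators geometrically. This proves the first conjecture, and it is the idea of Lemma 1 below. They reduce the correctness of Lee's algorithm to nondegeneracy of the tautological intersection pairing. In our cases nondegeneracy follows from the determination of the even cohomology [Ge, Pe]. That route needs this deeper input, and it does not supply the coefficients.

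Polito [Po] determined the tautological relations in $H^4(\overline M_{g,n})$ by extensive boundary calculations, starting from the known equations. The 3-spin relations [PPZ, J] are a uniform source of equations, but their construction does not show completeness.

### What is new

The contribution is the proof, in particular §5. A single Künneth component expresses the coefficients of trees through those of graphs with a loop. Forgetting a point then gives two-term recursions for the remaining coefficients.

We assume no symmetry of $E$, none of the three equations, and no Betti number beyond degree two. We do not use Getzler's genus-one relation or any duality statement. The ranks $5,14,44$ of $R^2(\overline M_{2,n})$ come out as a corollary.

## 2. Notation and standard facts

Put $N=\{1,\dots,n\}$. We write $P+i$ for $P\cup\{i\}$ and omit braces around small sets.

### 2.1. Low graphs

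An *end* is one of the following:

- a loop $o$;
- an elliptic tail $e_P$, that is, an edge to a genus-one vertex with legs $P\subseteq N$, possibly empty;
- a rational tail $t_T$, that is, an edge to a genus-zero vertex with legs $T$, where $|T|\ge2$.

Let $[u]$ and $[u,v]$ be the graphs obtained by attaching the indicated ends to a central vertex, which carries the remaining legs and genus. **These symbols include a factor $1/24$ for each loop.** For $S\neq\emptyset$, let $B_S$ be $1/24$ times the graph in which two edges join a rational vertex with legs $S$ to a genus-one vertex.

A *low graph* is an undecorated stable graph with two edges and no vertex of genus two. Up to the factors just introduced, the low graphs are
$$[o,o],\quad [o,e_P],\quad [o,t_T],\quad B_S,\quad [e_P,t_T],\quad [e_P,e_Q]\ \ (P\cup Q\ne N).$$
We write a combination of them as
$$Z=\tfrac12\sum_{(u,v)}c(u,v)\,[u,v]+\sum_S b(S)B_S ,$$
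where the first sum is over ordered pairs and $c$ is symmetric. We set $c(e_P,e_{N\setminus P})=0$, since that graph is unstable, and abbreviate
$$z=c(o,o),\qquad f(P)=c(o,e_P),\qquad h(T)=c(o,t_T).$$

In any genus, $\delta_T$ denotes the divisor with rational tail $t_T$. We write $\psi_\bullet\delta_T$ for this graph with $\psi$ on the genus-two side of the edge. For $n=3$ put $\gamma=\delta_{12}\delta_{123}$. This class is symmetric because $\overline M_{0,4}\cong\mathbb P^1$. In sums over $i$ for $n=3$, the other two markings are called $j,k$.

### 2.2. The three equations

Define $E_n=L_n-Z_n$, where
$$L_1=\psi_1^2,\qquad L_2=\psi_1\psi_2-3\psi_\bullet\delta_{12},\qquad 
L_3=\sum_i(\psi_i-\psi_\bullet)\delta_{jk}+2\psi_\bullet\delta_{123}-2\gamma .$$
The coefficients of $Z_n$ depend only on cardinalities, so we write $f(P)=f_{|P|}$, and so on.

| $n$ | $z$ | $f_0,\dots,f_n$ | $h_2,\dots,h_n$ | $b_1,\dots,b_n$ |
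|---|---|---|---|---|
| 1 | $\frac65$ | $\frac{13}{10},\ -\frac1{10}$ | | $\frac{12}5$ |
| 2 | $2$ | $\frac{23}{10},\ \frac12,\ -\frac3{10}$ | $-\frac45$ | $\frac45,\ \frac{28}5$ |
| 3 | $0$ | $-\frac15,\ \frac35,\ -\frac35,\ \frac15$ | $\frac25,\ \frac65$ | $-\frac45,\ \frac{12}5,\ -\frac{12}5$ |

The remaining coefficients are
$$c(e_P,e_Q)=f(P)+f(Q)-z+\varepsilon,\qquad c(e_P,t_T)=h(T)-|P|, \tag{1}$$
where $\varepsilon=1$ if $n=2$ and $|P|=|Q|=1$, and $\varepsilon=0$ otherwise. All these values are derived in §5.

### 2.3. Standard facts

**(F1) Divisors** [AC, Theorems 2.1 and 2.2; M]. For $g\le2$, the group $\mathrm{CH}^1(\overline M_{g,m})=H^2(\overline M_{g,m})$ is spanned by the boundary divisors, together with the $\psi_i$ if $g=2$. For $g=1,2$ these classes form a basis. Since $H^1=0$, divisor classes on products come from the factors.

Let $\lambda$ be the first Chern class of the Hodge bundle. In genus one,
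$$\lambda=\tfrac1{12}\delta_{\rm irr},\qquad \psi_i=\lambda+\sum_{T\ni i}\delta_T,\qquad \int_{\overline M_{1,1}}\lambda=\tfrac1{24}. \tag{2}$$
On $\overline M_{2,0}$ we have $10\lambda=\delta_{\rm irr}+2\delta_1$ and $5\kappa_1=\delta_{\rm irr}+7\delta_1$. In our notation,
$$\lambda=\tfrac65[o]+\tfrac1{10}[e_\emptyset],\qquad \kappa_1=\tfrac{12}5[o]+\tfrac7{10}[e_\emptyset]. \tag{3}$$

**(F2) Forgetting a point** [ACG, Ch. XVII]. If $\pi:\overline M_{g,m+1}\to\overline M_{g,m}$ forgets $i$, then
$$\psi_j=\pi^*\psi_j+\delta_{ij},\quad \psi_i\delta_{ij}=0,\quad \kappa_d=\pi^*\kappa_d+\psi_i^d,\quad \pi_*\psi_i^{d+1}=\kappa_d,$$
with $\kappa_0=2g-2+m$ on the target. In particular, on $\overline M_{2,1}$,
$$\kappa_1=\psi_1+\tfrac{12}5[o]+\tfrac75[e_\emptyset]. \tag{4}$$

**(F3) Restriction to the boundary** [GP, Appendix A]. Let $\xi$ be the disjoint union of all maps to $\overline M_{2,n}$ that glue two new markings $a,a'$. The pull-back under $\xi$ of a decorated graph is the sum of the stable graphs obtained in two ways:

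- Cut an edge, label its halves $a,a'$ in either order, and multiply by $-\psi_a-\psi_{a'}$.
- Split a vertex in two, or lower its genus by one, adding the legs $a,a'$. In a splitting, the genus, half-edges and $\kappa$-factors are distributed in all ways.

Under any gluing map, $\lambda$ pulls back to the sum of the $\lambda$-classes of the vertices.

**(F4)** We have $\mathrm{CH}^d(M_2)=0$ for $d>0$. Indeed, the coarse space of $M_2$ is $M_{0,6}/S_6$, and $M_{0,6}$ is open in $\mathbb A^3$.

## 3. The operators

Put $p_l=\sum_{m=0}^{l-1}(-1)^m\psi_a^{l-1-m}\psi_{a'}^m$. By definition [L, §3.1], $\mathfrak r_l$ performs the operations of (F3) with different weights. A cut has weight $\frac12\big(\psi_a^l+(-1)^{l-1}\psi_{a'}^l\big)$. A splitting or genus reduction has weight $-\frac12p_l$.

**Lemma 1** (cf. [FSZ]). $\ \mathfrak r_l(E)=-\frac12\,p_l\cdot\xi^*E$.

*Proof.* Compare the weights, using $(\psi_a+\psi_{a'})p_l=\psi_a^l+(-1)^{l-1}\psi_{a'}^l$. ∎

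Call a Chow class $\alpha$ *null* if $\xi^*\alpha=0$ in cohomology. Since $p_1=1$, condition (c) says that $E$ is null. Null classes form an ideal, and they pair to zero with classes pushed forward from the boundary.

**Lemma 2.** *Forgetful push-forwards of null classes are null. A null divisor class on $\overline M_{2,m}$, $m\geq0$, is zero.*

*Proof.* The forgetful map $\pi$ is the universal curve. Its base change along a gluing map $\eta$ is normalized by the sources of one or two gluing maps $\eta'$, according to the component on which the extra point lies. Hence $\eta^*\pi_*\alpha=\sum\pi'_*\eta'^*\alpha$, where the $\pi'$ forget that point. This proves the first claim.

For the second claim, (F1) and (3) give a basis consisting of $\lambda$, the $\psi_i$ and the separating boundary divisors. Pull it back to $\overline M_{1,m+2}$ and use (2). Only $\psi_i$ produces $\delta_{ia}$. The separating divisors produce nonzero sums of classes $\delta_T$, with no $T$ shared by two of them. Finally, $\lambda$ pulls back to $\lambda$. So the pull-backs are independent by (F1). ∎

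## 4. Existence of the equations

We prove the Theorem by induction on $n$. First we remove the induced equations.

By (F4), excision and (F1), the class $\kappa_2$ on $\overline M_{2,0}$ is a combination of low graphs. So (F1) and (F2) eliminate all $\kappa$-classes, and all $\psi$-classes at vertices of genus at most one. For $n\ge2$, pull-backs of $E_1$ eliminate the $\psi_i^2$. For $n=3$, pull-backs of $E_2$ eliminate the $\psi_i\psi_j$.

What remains is a *reduced expression* $L-Z$. Here $Z$ is a combination of low graphs, and
$$L=\begin{cases}
s\,\psi_1^2,&n=1,\\
s\,\psi_1\psi_2+r\,\psi_\bullet\delta_{12},&n=2,\\
\sum_i(s_i\psi_i+r_i\psi_\bullet)\delta_{jk}+w\,\psi_\bullet\delta_{123}+q\,\gamma,&n=3.
\end{cases}$$
We call $s$ the *leading coefficient*, with $s=s_1$ when $n=3$.

**Proposition 3.** *Some reduced expression with leading coefficient $1$ vanishes in Chow.*

*Proof.* We use the evaluation-map method of Mumford [M] and Faber [F]. Let $\mathcal C^3$ be the triple fibre product of the universal curve over $M_2$. It has cotangent classes $K_i$ and diagonals $D_{ij}$, with $D_{ij}^2=-K_iD_{ij}=-K_jD_{ij}$.

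Let $V$ be the bundle with fibre $H^0(C,\omega_C|_{x_1+x_2+x_3})$. Adding the points one at a time shows that its Chern roots are
$$K_1,\qquad K_2-D_{12},\qquad K_3-D_{13}-D_{23}.$$
A nonzero differential in genus two has only two zeros. So the Hodge bundle is a subbundle of $V$, and the quotient is a line bundle. The Hodge bundle has trivial Chern classes by (F4). Therefore
$$0=c_2(V)=\sum_i\big(K_jK_k-(K_i+K_j)D_{jk}\big)+2D_{12}D_{13}.$$
Restricting to $x_1=x_2=x_3$ gives $11K_1^2=0$. Restricting to $x_2=x_3$ gives $3K_1K_2+2K_2^2-6K_1D_{12}=0$. Substituting back, we obtain on $\mathcal C$, $\mathcal C^2$ and $\mathcal C^3$ respectively
$$K_1^2=0,\qquad K_1K_2=2K_1D_{12},\qquad \sum_i(K_i-K_j)D_{jk}=2D_{12}D_{13}.$$

Let $U_1=\mathcal C$. For $n=2,3$, let $U_n$ be $\mathcal C^n$ minus its small diagonal. Then $U_n$ is open in $\overline M_{2,n}$, with a collision of two points corresponding to a rational tail. The three identities show that $L_n$ vanishes on $U_n$.

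The complement of $U_n$ consists of the boundary divisors with no genus-two component, together with $\delta_N$ if $n\ge2$. By excision and (F1), $L_n$ is therefore a combination of low graphs, $\psi_\bullet\delta_N$ (if $n\ge2$) and $\gamma$ (if $n=3$). Subtracting this combination from $L_n$ leaves the leading coefficient equal to $1$. ∎

## 5. Invariance determines the equations

**Proposition 4.** *A null reduced expression $E=L-Z$ with leading coefficient $s$ equals $sE_n$, coefficient by coefficient.*

It suffices to treat $s=1$. That case identifies the expression of Proposition 3 with $E_n$, and it can then be applied to $E+(1-s)E_n$. So let $s=1$. We extract three sets of conditions from the nullity of $E$ and then solve them.

### Step 1. Forget a point

Let $\pi$ forget $i$. By Lemma 2, $\pi_*E=0$.

A low graph pushes forward to zero unless $i$ lies on a trivalent rational vertex. In that case the vertex is contracted. So the only contributions to $\pi_*Z$ are
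$$B_i,\ [o,t_{ij}]\mapsto[o],\qquad [e_P,t_{ij}]\mapsto[e_P],\qquad [e_P,e_Q]\mapsto[e_P]=[e_Q]\quad(P\sqcup Q=N\setminus i).$$
By (F2),
$$\pi_*L=\begin{cases}\kappa_1,&n=1,\\ (3+r)\psi_j,&n=2,\\ (s_j+r_k)\psi_j+(s_k+r_j)\psi_k+(3s_i+r_i+q)\delta_{jk},&n=3.\end{cases}$$
Compare coefficients in the basis (F1), for every $i$. For $n=2$ we get $r=-3$. For $n=3$ we get $s_i=1$, $r_i=-1$ and $q=-2$. Thus $L=L_n$, except that $w$ is not yet known.

By (3), the coefficients of $[o]$ and $[e_P]$ give, for $P\sqcup Q=N\setminus i$,
$$b(i)+\sum_{j\ne i}h(ij)=\begin{cases}12/5,&n=1,\\0,&n>1,\end{cases}\tag{5}$$
$$c(e_P,e_Q)+\sum_{j\in Q}c(e_P,t_{ij})+\sum_{j\in P}c(e_Q,t_{ij})=\begin{cases}7/5,&n=1,\\0,&n>1.\end{cases}\tag{6}$$

### Step 2. Split into two elliptic curves

We show that (1) holds, including when $P\cup Q=N$. For $N=A\sqcup A'$, pull $E$ back to $\overline M_{1,A+a}\times\overline M_{1,A'+a'}$. Keep only the Künneth component in $H^2\otimes H^2$.

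To each end with legs in $A$, assign a divisor class on the first factor:
$$\langle o\rangle=\lambda,\qquad\langle t_T\rangle=\delta_T,\qquad\langle e_P\rangle=\delta_{(A\setminus P)+a}\ \ (P\ne A),\qquad\langle e_A\rangle=-\psi_a .$$
Use the same notation on the second factor. By (F1) and (2), these classes span $H^2$, subject to the single relation
$$\langle o\rangle+\sum_{P\subseteq A}\langle e_P\rangle=0.$$
So the following linear functionals on $H^2$ are well defined:
$$\phi_P=(\text{coefficient of }\langle e_P\rangle)-(\text{coefficient of }\langle o\rangle),\qquad \tau_T=\text{coefficient of }\langle t_T\rangle .$$

Now apply (F3). The graph $[u,v]$ contributes to $H^2\otimes H^2$ in only two ways. Either its central vertex splits with one end on each side, or the edge of an end $e_A$ or $e_{A'}$ is cut and $-\psi$ is placed on that tail. The graph $B_S$ contributes nothing, because its two edges stay on the same side. Hence the component of $Z$ is
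$$\sum c(u,v)\,\langle u\rangle\otimes\langle v\rangle,$$
summed over ends $u$ with legs in $A$ and ends $v$ with legs in $A'$.

Among the terms of $L$, only $\psi_1\psi_2$ and $\psi_i\delta_{jk}$ can have degree one on each side. If $A=\{i\}$, then (2) gives $\psi_i=\psi_a=-\langle e_i\rangle$. So, up to exchanging the factors, the component of $L$ is
$$\langle e_1\rangle\otimes\langle e_2\rangle\quad(n=2,\ A=\{1\}),\qquad -\langle e_i\rangle\otimes\langle t_{jk}\rangle\quad(n=3,\ A=\{i\}),$$
and it is zero in all other cases.

The components of $L$ and $Z$ agree because $E$ is null. Take $A=P$ and apply $\phi_P\otimes\phi_Q$ and $\phi_P\otimes\tau_T$. This gives exactly (1).

### Step 3. Multiply by $\psi_i$ and forget $i$

By Lemma 2, the class $\pi_*(\psi_iE)$ is null.

By (F2), the operation $\pi_*(\psi_i\,\cdot\,)$ deletes the leg $i$ from a low graph and multiplies by $2g-2+m$. Here $g$ and $m$ are the genus and the remaining valence of the vertex that carried $i$. The factor is zero if that vertex becomes unstable. Thus $Z'=\pi_*(\psi_iZ)$ is again a combination of low graphs. For $P,T,S\subseteq N\setminus i$, its coefficients are
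$$\begin{aligned}
z'&=(n+1)z,\\
f'(P)&=(n-|P|)\,f(P)+(|P|+1)\,f(P+i),\\
h'(T)&=(n+2-|T|)\,h(T)+(|T|-1)\,h(T+i),\\
b'(S)&=(n+1-|S|)\,b(S)+|S|\,b(S+i).
\end{aligned}\tag{7}$$

### Step 4. Solve

**One marking.** By (3), $\lambda$ is a boundary class, so $\int\lambda\psi_1E=0$.

From (2) and (F2) we have $\int_{\overline M_{1,3}}\psi_1^3=\int_{\overline M_{1,2}}\lambda\psi_1=\frac1{24}$. Also $\psi_1^3[e_\emptyset]=0$ for dimension reasons. So (3) gives $\int\lambda\psi_1^3=\frac65\cdot24^{-2}$.

The class $\lambda\psi_1$ has degree $24^{-2}$ on each of $[o,e_\emptyset]$ and $[o,e_1]$. It vanishes on the other low graphs, since $\lambda$ kills $[o,o]$ and $\psi_1$ kills $B_1$ and $[e_\emptyset,e_\emptyset]$. Hence $f_0+f_1=\frac65$.

Since $c(e_\emptyset,e_1)=0$, equation (1) gives $z=f_0+f_1=\frac65$. Equation (6) reads $2f_0-z=\frac75$, so $f_0=\frac{13}{10}$ and $f_1=-\frac1{10}$. Equation (5) gives $b_1=\frac{12}5$. Thus $E=E_1$.

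**Two markings.** Let $N=\{i,j\}$. On $\overline M_{2,\{j\}}$, formula (2) gives
$$\psi_j[o]=[o,o]+[o,e_\emptyset]+2B_j,\qquad\psi_j[e_\emptyset]=[o,e_\emptyset]+[e_\emptyset,e_\emptyset].$$
By (4), therefore, $\pi_*(\psi_iL)=\psi_j\kappa_1=\psi_j^2+Y$, where
$$Y=\tfrac{12}5[o,o]+\tfrac{19}5[o,e_\emptyset]+\tfrac75[e_\emptyset,e_\emptyset]+\tfrac{24}5B_j .$$
Apply the one-marking case to the null expression $\psi_j^2+Y-Z'$. It gives $Z'=Z_1+Y$. So by (7), for either choice of $i$,
$$3z=6,\qquad 2f(\emptyset)+f(i)=\tfrac{51}{10},\qquad f(j)+2f(N)=-\tfrac1{10},\qquad 2b(j)+b(N)=\tfrac{36}5 .$$
In particular $z=2$ and $f(1)=f(2)$.

Since $c(e_1,e_2)=0$, equation (1) gives $f_1=\frac12$. Hence $f_0=\frac{23}{10}$ and $f_2=-\frac3{10}$. Equation (6) reads $f_0+f_1-z+h_2=0$, so $h_2=-\frac45$. Then (5) gives $b_1=\frac45$, and so $b_2=\frac{28}5$. Thus $E=E_2$.

**Three markings.** By (F2) and (4), with $\kappa_1$ placed on the genus-two vertex,
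$$\pi_*(\psi_iL)=(\kappa_1-3\psi_\bullet+w\psi_\bullet)\delta_{jk}=(w-2)\psi_\bullet\delta_{jk}+\tfrac{12}5[o,t_{jk}]+\tfrac75[e_\emptyset,t_{jk}].$$
So $\pi_*(\psi_iE)$ is a null reduced expression with leading coefficient $0$. By the two-marking case, all its coefficients vanish. Hence $w=2$, $z'=f'=b'=0$ and $h'=\frac{12}5$.

This holds for every $i$. So (7) shows that $f$, $h$ and $b$ depend only on cardinalities, and that
$$z=0,\qquad (f_0,f_1,f_2,f_3)=f_0\,(1,-3,3,-1),\qquad 3h_2+h_3=\tfrac{12}5,\qquad (b_1,b_2,b_3)=b_1\,(1,-3,3).$$
By (1), equation (6) for $(P,Q)=(\emptyset,jk)$ and for $(P,Q)=(j,k)$ reads
$$4f_0+2h_2=0,\qquad -6f_0+2(h_2-1)=0 .$$
Hence $f_0=-\frac15$, $h_2=\frac25$ and $h_3=\frac65$. Finally, (5) gives $b_1=-\frac45$. Thus $E=E_3$, and Proposition 4 is proved. ∎

## 6. Proof of the Theorem

Lemma 1 gives (a)⇒(b), and (b)⇒(c) is immediate.

Assume (c). Modulo induced equations, $E$ is a reduced expression, and it is null by Lemma 1. Proposition 4 gives (d).

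The expression of Proposition 3 vanishes in Chow, so it is null. By Proposition 4 it equals $E_n$. Thus $E_n=0$ in Chow. This proves (d)⇒(a) and completes the induction on $n$. ∎

**Corollary.** *The tautological groups $R^2(\overline M_{2,n})$, $n=1,2,3$, inject into cohomology and have dimensions $5,14,44$.*

*Proof.* Injectivity follows from (c)⇒(a). There are $5,13,37$ low graphs and $1,2,8$ terms in $L$. By Proposition 4, the relations among these generators are exactly the multiples of $E_n$. ∎

**Comparison with the published equations.** Restoring the factors $1/24$, the coefficients of $Z_1$ are
$$\tfrac1{960},\ \tfrac{13}{240},\ -\tfrac1{240},\ \tfrac1{10},\ \tfrac7{10}.$$
Those of $Z_2$, up to relabelling the markings, are
$$\tfrac1{576},\ \tfrac{23}{240},\ \tfrac1{48},\ -\tfrac1{80},\ -\tfrac1{30},\ \tfrac1{30},\ \tfrac7{30},\ \tfrac{13}{10},\ \tfrac45,\ -\tfrac45 .$$
These agree with [AL]. The equation of [BP, Theorem 1], which uses stack classes summed over all six labellings, is $6E_3=0$.
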